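\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Log-concavity of Robin ground states]{Log-concavity of Robin ground states\\ on convex polygons and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the convex polygons whose Robin ground state is log-concave for every positive value of the boundary parameter: they are exactly those in which the bisector of each obtuse angle is an axis of symmetry. This answers for polygons a question of Crasta and Fragal\`a, and decides the case of circumscribed polygons, left open by Andrews, Clutterbuck and Hauer. In any dimension, we prove that the same symmetry condition on the obtuse dihedral angles implies strict log-concavity for every positive parameter. This covers all regular polytopes and all non-obtuse simplices.
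\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide on which convex polygons the first Robin eigenfunction is log-concave for all positive parameters, and to prove its log-concavity on a corresponding class of polytopes in every dimension. Given a bounded convex open set $\Om\subset\R^n$ with outer unit normal $\nu$, and $\beta\in\R$, we denote by $\lambda_\beta$ the lowest eigenvalue of
\begin{equation}\label{f:robin}
\begin{cases}
-\Delta u=\lambda u & \text{ in }\Om\\
\partial_\nu u+\beta u=0 & \text{ on }\partial\Om\,.
\end{cases}
\end{equation}
This eigenvalue is simple, and it has an eigenfunction which is continuous and strictly positive on $\overline\Om$, see \cite[Proposition 3.1]{ACH} and \cite{AEG}. We call it the {\it Robin ground state} and denote it by $u_\beta$.

By the theorem of Brascamp--Lieb \cite{BL}, the Dirichlet ground state of a convex domain is log-concave. Smits \cite{Sm} asked whether the same is true of $u_\beta$ for $\beta>0$, as it is on balls and boxes. Andrews, Clutterbuck and Hauer gave a negative answer: on a convex polytope which is not a product of polytopes circumscribed about balls, $u_\beta$ is not log-concave for small $\beta>0$ \cite[Theorem 1.2]{ACH}, and not log-convex for small $\beta<0$ \cite[Theorem 1.5]{ACH}. Their obstruction comes from the first variation of $u_\beta$ at $\beta=0$, and it disappears on circumscribed polytopes, in particular on all triangles. They also conjectured that, on any convex domain, $u_\beta$ is log-concave for large $\beta$. This was proved by Crasta and Fragal\`a \cite{CF} for sufficiently smooth uniformly convex domains, and recently by Ye and Zhang \cite{YZ} for uniformly convex domains of class $C^{3,1}$.

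In the Introduction of \cite{CF}, Crasta and Fragal\`a ask for a characterization of the convex sets whose Robin ground state is log-concave for {\it all} $\beta>0$. As far as we know, the question has remained open even among triangles and among regular polygons. The closest positive result seems to be due to Chen and Cheng \cite{CC}: on the fundamental triangle of a regular polygon with at least four sides, a power of $u_\beta$ is concave in the direction of the Robin side.

\smallskip
We show that the relevant geometric condition is the following one.

\begin{definition}
A convex polytope $\Om\subset\R^n$ is {\it kaleidoscopic} if, whenever two adjacent facets form an obtuse interior dihedral angle, $\Om$ is symmetric about the hyperplane bisecting that angle.
\end{definition}

Regular polytopes, simplices without obtuse dihedral angles, and the rhombic dodecahedron are kaleidoscopic, and so are products of kaleidoscopic polytopes. Our first result holds in any dimension.

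\begin{theorem}\label{t:suff}
Let $\Om\subset\R^n$ be a kaleidoscopic polytope. Then, for every $\beta>0$, the Hessian of $\log u_\beta$ is negative definite in $\Om$.
\end{theorem}

In the plane the condition is also necessary, which answers the question of \cite{CF} for polygons.

\begin{theorem}\label{t:class}
For a convex polygon $\Om\subset\R^2$, the following are equivalent:
\begin{itemize}
\item[(i)] $u_\beta$ is log-concave for every $\beta>0$;
\item[(ii)] the set of $\beta>0$ such that $u_\beta$ has convex super-level sets has an accumulation point in $[0,+\infty)$;
\item[(iii)] $u_\beta$ is log-convex for every $\beta<0$;
\item[(iv)] $\Om$ is kaleidoscopic;
\item[(v)] $\Om$ is one of the following:
\begin{itemize}
\item[--] a non-obtuse triangle, an isosceles triangle, or a rectangle;
\item[--] a quadrilateral symmetric about a diagonal, whose two angles off that diagonal are non-obtuse;
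\item[--] a regular polygon, or an equilateral polygon with an even number of sides whose angles alternate between two values.
\end{itemize}
\end{itemize}
\end{theorem}

Our starting point is the recent work of Bucur and Fragal\`a \cite{BF} on mixed Dirichlet--Neumann problems in convex planar sectors with non-obtuse angles. We take three ideas from it. The first is to reflect across flat Neumann sides. The second is that concavity at a vertex of angle $\theta$ depends on the position of the exponent $\pi/\theta$ with respect to $2$. The third is that flat sides prescribe the range of $\nabla\log u$, which can be used, in the manner of Colesanti \cite{Col}, to build a test function by Legendre duality.

To prove Theorem \ref{t:suff}, we fold $\Om$ onto a non-obtuse polytope, and there we take a convex envelope of $-\log u_\beta$ with constrained slopes. As in the method of Alvarez--Lasry--Lions \cite{ALL}, the envelope is a supersolution. The condition on the angles makes it satisfy the boundary conditions as well.

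The necessity part of Theorem \ref{t:class} requires a new argument. Concavity forces one singular coefficient to vanish at each obtuse vertex, and a global symmetry has to be extracted from this local information. Since the coefficients are analytic in $\beta$, we can continue their vanishing to {\it negative} parameters, where it implies log-convexity, and then let $\beta\to-\infty$. In this regime the ground state is known to concentrate at the sharpest corners, which interact by tunneling \cite{LP,HP}. We do not use these results, because log-convexity gives direct access to the exponentially small interactions. We show that they can balance only on the polygons listed in (v).

\smallskip
Let us record two consequences.

\begin{corollary}\label{c:cons}
{\rm (i)} The conjecture of Andrews--Clutterbuck--Hauer holds for a convex polygon if and only if the polygon is kaleidoscopic. In particular, it fails for every obtuse scalene triangle.

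{\rm (ii)} On a kaleidoscopic polytope of diameter $D$, the gap between the first two eigenvalues of \eqref{f:robin} is at least $\pi^2/D^2$ for every $\beta>0$.
\end{corollary}

{\it Open questions.} The following problems are not settled here:
\begin{itemize}
\item[a.] whether, for $n\ge3$, a polytope with log-concave ground state for all $\beta>0$ must be kaleidoscopic;
\item[b.] whether the same classification holds for the $(\frac12)$-concavity of the Robin torsion function;
\item[c.] which convex sets with curved boundary have a log-concave ground state for all $\beta>0$.
\end{itemize}

\section{Proof of Theorem \ref{t:suff}}

Let $\Om$ be kaleidoscopic, with barycentre at the origin. We fix $\beta>0$ and write $u=u_\beta$, $\lambda=\lambda_\beta$. The reflections across the bisectors of the obtuse dihedral angles generate a finite (possibly trivial) group $G$ of symmetries of $\Om$. Let $C$ be a chamber of $G$, namely a connected component of the complement of all its mirrors. We recall that $\overline C$ is a fundamental domain for $G$, and that the outer normals to distinct walls of $C$ have nonpositive scalar product \cite[Sections 1.3 and 1.12]{Hum}.

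We set $Q:=\Om\cap C$, and we denote by $\Sigma_i$ the facets of $Q$ and by $\nu_i$ their outer unit normals. We put $\beta_i:=\beta$ if $\Sigma_i\subset\partial\Om$, and $\beta_i:=0$ otherwise. Since $\lambda$ is simple, $u$ is $G$-invariant. Hence it is a weak solution of
$$
-\Delta u=\lambda u\ \text{ in }Q,\qquad \partial_{\nu_i}u+\beta_iu=0\ \text{ on }\Sigma_i\,.
$$
We need two preliminary lemmas.

\begin{lemma}\label{l:normals}
It holds $\nu_i\cdot\nu_j\le0$ whenever $i\ne j$.
\end{lemma}

\proof
Assume first that $\Sigma_i$ and $\Sigma_j$ are adjacent. The case of two walls was recalled above. If both facets lie in $\partial\Om$ and $\nu_i\cdot\nu_j>0$, they lie on opposite sides of a mirror, which is impossible because both meet $C$. Finally, let $\Sigma_i\subset\partial\Om$ and let $\Sigma_j$ lie in a wall. Take $x\in\Sigma_i\cap\Sigma_j$ and $y\in\Sigma_i\cap C$. By symmetry, $\nu_i-2(\nu_i\cdot\nu_j)\nu_j$ is an outer normal to $\Om$ at $x$, so that $-2(\nu_i\cdot\nu_j)\,\nu_j\cdot(y-x)\le0$. As $\nu_j\cdot(y-x)<0$, we get $\nu_i\cdot\nu_j\le0$.

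The passage to arbitrary pairs is classical. For $x\in\overline Q$, the projection $x+t\nu_j$ ($t\ge0$) of $x$ onto the hyperplane of $\Sigma_j$ satisfies the inequalities defining the facets adjacent to $\Sigma_j$, and so it belongs to $\Sigma_j$. If $x$ is in the relative interior of $\Sigma_i$, then $t>0$, and $x+t\nu_j\in\overline Q$ gives $\nu_i\cdot\nu_j\le0$.
\qed

\begin{lemma}\label{l:contact}
If $\xi\cdot\nu_i<\beta_i$ for every $i$, then $f:=e^{\xi\cdot x}u$ does not attain its maximum over $\overline Q$ on $\partial Q$.
\end{lemma}

\proof
For some $\eta>0$ we have, in the weak sense,
$$
Lf:=e^{2\xi\cdot x}\,{\rm div}(e^{-2\xi\cdot x}\nabla f)=-(\lambda+|\xi|^2)f\ \text{ in }Q,\qquad
\partial_{\nu_i}f=(\xi\cdot\nu_i-\beta_i)f\le-3\eta\ \text{ on }\Sigma_i\,.
$$
Suppose that the maximum is attained at $x_0\in\Sigma_j$. Let $t(x):=\nu_j\cdot(x-x_0)$, which is nonpositive in $Q$, and let
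$$
g:=f+\eta t+Kt^2-|x-x_0|^2\qquad\text{in }Q\cap B_r(x_0),\quad r:=\frac{\eta}{2K+2}\,.
$$
In this set $|\nabla(g-f)|\le2\eta$ and $g\le f(x_0)-|x-x_0|^2$. Thus $\partial_\nu g\le0$ on $\partial Q\cap B_r(x_0)$, and $Lg\ge0$ if $K$ is large. Testing with $e^{-2\xi\cdot x}(g-f(x_0)+r^2/2)^+$, which vanishes near $\partial B_r(x_0)$, we obtain $g\le f(x_0)-r^2/2$. This is false at $x_0$.
\qed

\bigskip
{\bf Proof of Theorem \ref{t:suff}.} The function $v:=-\log u$ solves $\Delta v=\lambda+|\nabla v|^2$. For $\delta\ge0$ we set
$$
P_\delta:=\{\xi\in\R^n:\ \xi\cdot\nu_i\le\beta_i-\delta\ \text{ for all }i\}\,.
$$
These sets are compact because $Q$ is bounded. The interior of $P_0$ contains all short vectors of $C$, so $P_\delta\neq\emptyset$ for small $\delta$. We define
$$
v^*(\xi):=\max_{x\in\overline Q}\big(\xi\cdot x-v(x)\big),\qquad
V_\delta(x):=\max_{\xi\in P_\delta}\big(\xi\cdot x-v^*(\xi)\big)\qquad(\xi,x\in\R^n),
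$$
and we call {\it contact points} of $\xi$ the maximizers in the first formula. Fix a small $\delta>0$. By Lemma \ref{l:contact}, the contact points of the vectors $\xi\in P_\delta$ form a compact subset of $Q$. In particular $\nabla v=\xi$ at each contact point of $\xi\in P_\delta$.

Let $x\in\R^n$, and let $\xi$ be a maximizer in the definition of $V_\delta(x)$. By optimality, $x$ is the sum of an element of $\partial v^*(\xi)$ and of an outer normal to $P_\delta$ at $\xi$ \cite[Theorem 27.4]{Rock}. Since $\partial v^*(\xi)$ is the convex hull of the contact points of $\xi$, we can write
\begin{equation}\label{f:dec}
x=\sum_km_kx_k+\sum_it_i\nu_i\,.
\end{equation}
Here the first sum is a convex combination of contact points of $\xi$, the $t_i$ are nonnegative, and $t_i=0$ unless $\xi\cdot\nu_i=\beta_i-\delta$. From the definitions, for small $y$ we have
$$
V_\delta(x+y)\le\sum_km_k\,v(x_k+y)+\sum_it_i(\beta_i-\delta),\qquad\text{with equality at }y=0\,.
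$$
So the convex function $V_\delta$ is touched from above at every point, in a ball of fixed radius, by a smooth function with uniformly bounded Hessian. It follows that $V_\delta\in C^{1,1}(\R^n)$, that $\nabla V_\delta(x)=\xi$, and that
\begin{equation}\label{f:super}
\Delta V_\delta(x)\le\sum_km_k\Delta v(x_k)=\lambda+|\nabla V_\delta(x)|^2\qquad\text{for a.e. }x\,.
\end{equation}
Assume now that $x\in\Sigma_j$. Since the points $x_k$ are interior to $Q$, \eqref{f:dec} and Lemma \ref{l:normals} give
$$
0<\Big(x-\sum_km_kx_k\Big)\cdot\nu_j=\sum_it_i\,\nu_i\cdot\nu_j\le t_j\,.
$$
Therefore $\partial_{\nu_j}V_\delta=\beta_j-\delta$ on $\Sigma_j$.

By \eqref{f:super}, $U_\delta:=e^{-V_\delta}$ satisfies $-\Delta U_\delta\le\lambda U_\delta$. We multiply by $U_\delta$ and integrate by parts, obtaining
$$
\int_Q|\nabla U_\delta|^2+\sum_i(\beta_i-\delta)\int_{\Sigma_i}U_\delta^2\le\lambda\int_QU_\delta^2\,.
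$$
The functions $V_\delta$ are equi-Lipschitz and increase to $V_0$ as $\delta\downarrow0$, so by lower semicontinuity the inequality holds also for $\delta=0$. Thus the $G$-invariant extension of $U_0|_{\overline Q}$ minimizes the Rayleigh quotient of \eqref{f:robin}, and it is a multiple of $u$. Hence $v$ is convex in $Q$. By invariance and continuity, $\nabla^2v\ge0$ in the whole of $\Om$.

By the constant rank theorem \cite[Theorem 1]{KL}, a convex solution of $\Delta v=f(v,\nabla v)$, with $f$ smooth and positive and $1/f$ convex in its first variable, has a Hessian of constant rank. This applies to $v$. As $\nabla v(Q)$ contains the interior of $P_0$, Sard's theorem shows that the rank is $n$.
\qed

\section{Proofs of Theorem \ref{t:class} and Corollary \ref{c:cons}}

From now on $\Om$ is a convex polygon, and $u_\beta$ is smooth in $\overline\Om$ away from the vertices. For a vertex $z$, we denote by $\theta_z$ the interior angle, and by $\xi_z$ the vector whose scalar product with the outer normals of both sides at $z$ equals $1$. It is parallel to the bisector at $z$.

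\subsection{Behaviour at the vertices}

\begin{lemma}\label{l:vertex}
For every $\beta\in\R$ we have $u_\beta\in C^1(\overline\Om)$, and $\nabla u_\beta(z)=-\beta u_\beta(z)\xi_z$ at each vertex $z$. Moreover, to each obtuse vertex $z$ one can associate a real analytic function $c_z:\R\to\R$ so that:
\begin{itemize}
\item[(i)] if all the numbers $c_z(\beta)$ vanish, then $\nabla^2u_\beta$ is bounded in $\Om$;
\item[(ii)] if $\beta>0$ and $u_\beta$ has convex super-level sets, then all the numbers $c_z(\beta)$ vanish.
\end{itemize}
\end{lemma}

\proof
Fix a vertex $z$, set $\theta=\theta_z$ and $\gamma=\pi/\theta>1$, and take polar coordinates $(r,\psi)$ at $z$, with $|\psi|<\theta/2$ in $\Om$. We write $g=O_*(r^a)$ if $|\nabla^kg|\le C_kr^{a-k}$ near $z$ for all $k\ge0$.

We use the classical expansion for the Neumann problem in a sector \cite{Kon,Gri}. Let $f\in H^1$ satisfy $\partial_\nu f=0$ on the two sides and $\Delta f=O_*(r^{a-2})$, with $a>0$ and $a\notin\gamma\N$. Then
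\begin{equation}\label{f:kon}
f=\sum_{k\ge0,\ k\gamma<a}f_k\,r^{k\gamma}\cos\big(k\gamma(\psi+\tfrac\theta2)\big)+O_*(r^a),
\end{equation}
where the coefficients $f_k$ and the constants are controlled by $\|f\|_{H^1}$ and by the constants for $\Delta f$. (After opening the sector conformally and reflecting, this is the Taylor expansion at the centre of a disk of a function whose Laplacian is $O(|\zeta|^{a/\gamma-2})$. The bounds on derivatives follow from Schauder estimates on dyadic annuli.)

The function $f:=e^{\beta\xi_z\cdot(x-z)}u_\beta$ satisfies the Neumann condition on both sides, and
$$
\Delta f=2\beta\,\xi_z\cdot\nabla f-(\lambda_\beta+\beta^2|\xi_z|^2)f\,.
$$
Since $f\in H^1$, estimates on dyadic annuli give $\Delta f=O_*(r^{-1})$. Then \eqref{f:kon} with $a=1$ yields $\Delta f=O_*(1)$. Next, \eqref{f:kon} with $a=1+\eta$, for a small $\eta>0$, yields $\Delta f=g_0+O_*(r^\eta)$ with $g_0$ constant. Finally we apply \eqref{f:kon} to $f-g_0r^2/4$ with $a=2+\eta<2\gamma$. We obtain
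\begin{equation}\label{f:exp}
f=f_0+c_z(\beta)\,r^\gamma\sin(\gamma\psi)+O_*(r^2),
\end{equation}
where the middle term can be omitted if $\gamma\ge2$, that is, if $z$ is not obtuse. This proves the first assertion and (i).

We normalize $u_\beta$ in $L^2$. As $\lambda_\beta$ is simple, $\beta\mapsto(\lambda_\beta,u_\beta)\in\mathbb C\times H^1$ extends holomorphically to a neighbourhood of each real point \cite[Chapter VII, \S4]{Kato}. There \eqref{f:exp} holds with locally uniform constants. Hence $c_z$ is the locally uniform limit, as $r\to0$, of the holomorphic functions $\frac2\theta r^{-\gamma}\int_{-\theta/2}^{\theta/2}f\sin(\gamma\psi)\,d\psi$, and so it is analytic.

To prove (ii), let $e=e(x)$ be a unit vector orthogonal to $\nabla u_\beta(x)$, so that $\nabla^2u_\beta\,e\cdot e\le0$. As $x\to z$, the vector $e$ becomes orthogonal to the bisector. By \eqref{f:exp}, for fixed $\psi$,
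$$
\lim_{r\to0}r^{2-\gamma}\,\nabla^2u_\beta\,e\cdot e=c_z(\beta)\,\gamma(\gamma-1)\sin\big((2-\gamma)\psi\big)\,.
$$
The right hand side changes sign unless $c_z(\beta)=0$.
\qed

\begin{lemma}\label{l:convex}
For $\beta<0$, $u_\beta$ is log-convex if and only if $\nabla^2u_\beta$ is bounded in $\Om$.
\end{lemma}

\proof
Set $b=-\beta$ and $\phi=\log u_\beta$, so that $\Delta\phi+|\nabla\phi|^2=-\lambda_\beta$ in $\Om$ and $\partial_\nu\phi=b$ on the sides. If $\phi$ is convex, the equation bounds its Hessian.

Conversely, assume that the Hessian is bounded. Let $L:=\Delta+2\nabla\phi\cdot\nabla$. For a fixed unit vector $e$ we have $L\phi_{ee}=-2|\nabla\phi_e|^2\le-2\phi_{ee}^2$. On an open side with unit tangent $\tau$, the boundary condition and the equation give
\begin{equation}\label{f:third}
\phi_{\nu\tau}=0,\qquad\partial_\nu\phi_{\tau\tau}=0,\qquad\partial_\nu\phi_{\nu\nu}=-2b\,\phi_{\nu\nu}\,.
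\end{equation}
Let $r$ be the distance from the set of vertices, and $K:=2\sup|\nabla\phi|$. Take a smooth function $\zeta=\zeta(r)\ge0$, supported close to the vertices and equal to $-\log r-Kr$ for small $r$. Then $L\zeta\le C$ in $\Om$ and $\partial_\nu\zeta=0$ on the open sides.

Suppose that $\inf_{x,e}\phi_{ee}(x)=-2m<0$. For small $\delta>0$, the minimum of $\phi_{ee}(x)+\delta\zeta(x)$ is less than $-m$, and it is attained at a pair $(x_0,e)$ where $x_0$ is not a vertex. Near $x_0$ we have $L(\phi_{ee}+\delta\zeta)\le-2m^2+C\delta<0$. Hence $x_0$ lies on an open side, and by \eqref{f:third} we can take $e=\tau$ or $e=\nu$. Hopf's lemma gives $\partial_\nu\phi_{ee}(x_0)<0$, which contradicts \eqref{f:third} in both cases.
\qed

\subsection{The limit $\beta\to-\infty$}\label{s:limit}

In this subsection and in the next one we assume that {\it $\Om$ is circumscribed about the unit circle centred at the origin $O$, and that $u_\beta$ is log-convex for every $\beta<0$.}

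For a vertex $z$ we set $\alpha_z:=(\pi-\theta_z)/2$ and $t_z:=\tan\alpha_z$. If $S=[z,z']$ is a side with outer normal $\nu$, and $\tau$ is the unit vector pointing from $z$ to $z'$, then
$$
z=\nu-t_z\tau,\qquad z'=\nu+t_{z'}\tau,\qquad z\cdot z'=1-t_zt_{z'}\,,
$$
and $S$ subtends the angle $\alpha_z+\alpha_{z'}$ at $O$. In particular $\xi_z=z$. The vertex $z$ is obtuse if and only if $t_z<1$. Since $\sum_z\alpha_z=\pi$, there are at most three non-obtuse vertices, unless $\Om$ is a square. We put
$$
T:=\max_zt_z,\qquad\alpha:=\arctan T,\qquad R:=\sqrt{1+T^2}=\max_{\overline\Om}|x|\,.
$$
We call {\it sharp} the vertices with $t_z=T$, and we denote their set by $\cS$. We say that $p\in\cS$ {\it faces} the side $S$ if its projection onto the line of $S$ belongs to $S$. In this case $|p\cdot\tau|\le T$, that is $|p\cdot\nu|\ge1$. Therefore
\begin{equation}\label{f:face}
p\text{ faces }S\text{ and }p\notin S\quad\Longrightarrow\quad p\cdot\nu\le-1\,.
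\end{equation}

We write $\beta=-b$, $u=u_\beta$ and $h_b:=\frac1b\log u$, normalizing now $u$ so that $\max h_b=R^2$. We define $\e=\e(b)$ by $\lambda_\beta=-b^2(R^2+\e)$. Thus
\begin{equation}\label{f:hb}
\tfrac1b\Delta h_b+|\nabla h_b|^2=R^2+\e\ \text{ in }\Om,\qquad\partial_\nu h_b=1\ \text{ on }\partial\Om\,.
\end{equation}
For every vertex $z$ and every side $S$ it holds
\begin{equation}\label{f:image}
\nabla h_b(z)=z,\qquad\nabla h_b(S)\subset S,\qquad\nabla h_b(\overline\Om)\subset\overline\Om\,.
\end{equation}
Indeed, the first property comes from Lemma \ref{l:vertex}. The second follows from the boundary condition and the monotonicity of $\partial_\tau h_b$ along $S$. The third follows from the maximum principle, since the first derivatives of $h_b$ are annihilated by $\Delta+2b\nabla h_b\cdot\nabla$. Letting $x$ tend to a sharp vertex in \eqref{f:hb}, we see that $\e\ge0$.

We shall use repeatedly the following comparison principle, which results from the strong maximum principle and Hopf's lemma applied to $w/u$.

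\smallskip
\begin{itemize}
\item[(CP)] Let $D\subset\Om$ be open and convex, and let $\Sigma\subset\partial D\cap\partial\Om$ be an open segment. Let $w\in C(\overline D)\cap C^2(D\cup\Sigma)$ satisfy the same equation as $u$ in $D$ and the same boundary condition on $\Sigma$. If $w\ge0$ on $\partial D\setminus\Sigma$, then either $w\equiv0$, or $w>0$ in $D\cup\Sigma$.
\end{itemize}

\begin{lemma}\label{l:hopf}
Let $z$ be an obtuse vertex, and let $\sigma$ be the reflection across its bisector. Assume that $\Om\cap B_\rho(z)$ is a circular sector, and let $D$ be one of its two halves. Then $w:=u-u\circ\sigma$ cannot be positive on the whole open circular arc of $\partial D$.
\end{lemma}

\proof
Suppose that it is. We use the notation of Lemma \ref{l:vertex}, with $0<\psi<\theta/2$ in $D$. By (CP) and Hopf's lemma, $w$ is positive in $D$ and on the open side, and it has nonzero normal derivative on the open bisector. So, on each smaller arc $\{r=\rho'\}$, the function $g:=e^{-bz\cdot x}w$ exceeds a positive multiple of $\sin(\gamma\psi)$. It vanishes on the bisector, satisfies the Neumann condition on the side, and
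$$
\mathcal Lg:=\Delta g+2b\,z\cdot\nabla g-b^2(R^2+\e-|z|^2)g=0\,,
$$
where the zero order coefficient is nonpositive.

For $\gamma<a<2$, the function $g_1:=r^a\sin(\gamma\psi)$ satisfies the same conditions on the two straight parts of $\partial D$. Since $z$ is parallel to the bisector and $\sin\psi\le\sin(\gamma\psi)$ in $D$, we have $|z\cdot\nabla g_1|\le Cg_1/r$. Thus $\mathcal Lg_1\ge(a^2-\gamma^2-Cr)g_1/r^2\ge0$ for small $r$. By comparison, $g$ exceeds a positive multiple of $g_1$ near $z$. But $w(z)=0$, $\nabla w(z)=0$, and $\nabla^2w$ is bounded by Lemma \ref{l:convex}. Hence $g=O(r^2)$, a contradiction.
\qed

\begin{lemma}\label{l:limit}
Along a sequence $b\to+\infty$, the functions $h_b$ converge uniformly on $\overline\Om$ to
\begin{equation}\label{f:h}
h(x)=\max_{p\in\cS}\,(p\cdot x+k_p),\qquad\text{where }k_p=h(p)-R^2\text{ and }\max_{p\in\cS}k_p=0\,.
\end{equation}
Moreover:
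\begin{itemize}
\item[(i)] if $x$ belongs to a closed side $S$, the maximum in \eqref{f:h} is attained by a vertex facing $S$;
\item[(ii)] if $h$ is affine with gradient $p$ near an obtuse vertex $q$, then $q\in\R p$.
\end{itemize}
\end{lemma}

\proof
By \eqref{f:image}, along a sequence $h_b$ converges uniformly to a convex function $h$ with $\max h=R^2$, and $\nabla h_b\to\nabla h$ a.e. Integrating \eqref{f:hb} and using $|\partial\Om|=2|\Om|$, we get
$$
\e+\frac1{|\Om|}\int_\Om\big(R^2-|\nabla h_b|^2\big)=\frac2b\,.
$$
Since $\e$ and the integrand are nonnegative, $|\nabla h|=R$ a.e. By \eqref{f:image}, this means that $\nabla h\in\cS$ a.e. So $h$ is a maximum of affine functions with gradients in $\cS$. From $\nabla h_b(p)=p$ we also get $h(x)\ge h(p)+p\cdot(x-p)$ for all $p\in\cS$, and \eqref{f:h} follows.

By \eqref{f:image}, the slopes of $h$ along $S=[z,z']$ lie in $[-t_z,t_{z'}]$, which proves (i).

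If (ii) fails, let $e$ be the unit vector orthogonal to $q$ with $p\cdot e>0$, and let $\sigma$ be the reflection across $\R q$. Consider the arc $\Om\cap\partial B_\rho(q)\cap\{x\cdot e>0\}$, for a small fixed $\rho$. For large $b$ we have $h_b>h_b\circ\sigma$ on this arc. Near the bisector this holds because $\nabla h_b\to p$ uniformly there, by convexity. On the rest of the arc it holds by uniform convergence. This contradicts Lemma \ref{l:hopf}.
\qed

\medskip
In the sequel $b\to+\infty$ along this sequence, so that $u=e^{bh+o(b)}$ uniformly. For $p\in\cS$, we denote by $\Gamma_p$ the union of the closed sides not containing $p$, and we introduce the concave function
$$
\Psi_p(x):=h(p)-h(x)+p\cdot(p-x)\,.
$$
Green's formula for $u$ and $e^{bp\cdot x}$ gives the identity
\begin{equation}\label{f:green}
b\,\e\int_\Om u\,e^{bp\cdot x}=\int_{\Gamma_p}(1-p\cdot\nu)\,u\,e^{bp\cdot x}\,,
\end{equation}
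in which $1-p\cdot\nu$ is a positive constant on each side. In particular $\e>0$. Since $\e$ does not depend on $p$, this identity links the different sharp vertices.

\begin{lemma}\label{l:E}
We have $\e=e^{-bE+o(b)}$, where $E\ge2T^2$ and, for every $p\in\cS$,
\begin{equation}\label{f:E}
E=\min\{\Psi_p(y):\ y\text{ is a vertex},\ y\ne p\}\,.
\end{equation}
If two sharp vertices $p,p'$ are adjacent, then $k_p=k_{p'}$ and $E=2T^2$.
\end{lemma}

\proof
By \eqref{f:green}, $-\frac1b\log\e$ tends to $E:=\min_{\Gamma_p}\Psi_p-\min_{\overline\Om}\Psi_p$. Both minima are attained at vertices, and $\Psi_p(p)=0$. Thus, for every $p\in\cS$, $E$ is the positive part of the right hand side of \eqref{f:E}. It is therefore enough to show that, if $k_p=0$, then $\Psi_p(y)\ge2T^2$ at all vertices $y\ne p$.

If $y$ is sharp, $\Psi_p(y)\ge p\cdot(p-y)=\frac12|p-y|^2\ge2T^2$. Assume that $y$ is not sharp. For $p'\in\cS$, the minimum of $p'\cdot(p'-x)$ over the vertices $x\ne p'$ is attained at a neighbour $q$ of $p'$, where it equals $T(T+t_q)>T^2$. Hence $p\cdot(p-y)>T^2$ and, by \eqref{f:h}, $R^2-h(y)>T^2$. The sum of these two quantities is $\Psi_p(y)$.

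Finally, for adjacent $p,p'\in\cS$ we have $2T^2\le E\le\Psi_p(p')=2T^2+k_p-k_{p'}$, and the same holds with $p$ and $p'$ exchanged.
\qed

\begin{lemma}\label{l:alt}
Assume that $T<1$, or that there are at least three sharp vertices. Then $k_p=0$ for all $p\in\cS$, and no two non-sharp vertices are adjacent. If $q$ is a neighbour of $p\in\cS$, then
\begin{equation}\label{f:neigh}
\Psi_p(q)=2T^2\ \text{ if }q\in\cS,\qquad\Psi_p(q)=2T(T+t_q)\ \text{ if }q\notin\cS\,.
\end{equation}
If $y\ne p$ is a vertex not adjacent to $p$, and $q$ is the neighbour of $p$ on a boundary arc from $p$ to $y$ subtending an angle at most $\pi$, then
\begin{equation}\label{f:far}
\Psi_p(y)>\Psi_p(q)\ge E\,.
\end{equation}
\end{lemma}

\proof
Every non-sharp vertex $q$ satisfies $Tt_q<1$. This is clear if $T<1$. If there are three sharp vertices, it follows from $2(\alpha+\alpha_q)<3\alpha+\alpha_q\le\pi$.

Let $k_p=0$, and let $q$ be a neighbour of $p$. If $q$ is sharp, then $k_q=0$ by Lemma \ref{l:E}. If not, let $S$ be the other side at $q$. By Lemma \ref{l:limit} (i), there is $p'\in\cS$ facing $S$ such that
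$$
p'\cdot q+k_{p'}=h(q)\ge p\cdot q=1-Tt_q>0\,.
$$
If $p'\notin S$, \eqref{f:face} would give $p'\cdot q\le-1+Tt_q<0$. So $p'$ is the other endpoint of $S$. Then $p'\cdot q=1-Tt_q$, whence $k_{p'}=0$ and $h(q)=1-Tt_q$. Going around the boundary, we obtain the first assertions and \eqref{f:neigh}.

To prove \eqref{f:far}, let $\vartheta\le\pi$ be the angle between $p$ and $y$. Since $h(y)\le R|y|$,
$$
\Psi_p(y)\ge2R^2-R|y|(1+\cos\vartheta)\ge2R^2\sin^2\tfrac\vartheta2\,.
$$
If $q$ is sharp, then $\vartheta>2\alpha$, and the last quantity exceeds $2T^2$. Otherwise $\vartheta\ge2(\alpha+\alpha_q)$, and it is at least $2(T+t_q)^2/(1+t_q^2)$. This exceeds $2T(T+t_q)$ because $Tt_q<1$.
\qed

\subsection{Comparison of the two sides at an obtuse vertex}

We need two more tools. The first one describes $u$ near $p\in\cS$. Let $A_p:=e^{-bR^2}u(p)$, and define $F=F_{p,b}$ on $b(\overline\Om-p)$ by
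$$
u(x)=A_p\exp\big(b\,p\cdot x+\e F(b(x-p))\big)\,.
$$
Then $F$ is convex, $F(0)=0$ and $\nabla F(0)=0$. It satisfies the Neumann condition on the two sides at the origin, and
\begin{equation}\label{f:F}
\Delta F+2p\cdot\nabla F+\e|\nabla F|^2=1\,.
\end{equation}
Hence $0\le\nabla^2F\le(1+2R|\nabla F|)I$, and Gronwall's lemma along rays gives
\begin{equation}\label{f:gron}
0\le\nabla^2F(y)\le e^{2R|y|}I,\qquad0\le F(y)\le e^{2R|y|}\,.
\end{equation}
In particular, with $\rho_0:=E/(8R)$,
\begin{equation}\label{f:flat}
u=A_p\,e^{bp\cdot x}\big(1+O(e^{-bE/2})\big)\qquad\text{in }\overline\Om\cap B_{\rho_0}(p)\,.
\end{equation}

The second tool is a family of barriers. Given a side $S$, let $s$ be a Cartesian coordinate along its line, and let $d:=1-x\cdot\nu$ be the distance from that line. For $0<T'<T$ we set
$$
\chi_\pm:=e^{\pm bT's}\Big(\cosh(\mu bd)-\frac1\mu\sinh(\mu bd)\Big),\qquad\mu:=\sqrt{R^2+\e-T'^2}>1\,.
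$$
These functions solve the same equation as $u$, with the same boundary condition on $S$. For some $c>0$ independent of $b$, they satisfy
\begin{equation}\label{f:chi}
\chi_\pm\ge c\,e^{b(\pm T's+d)}\qquad\text{in }\overline\Om\,.
\end{equation}

\begin{lemma}\label{l:obtuse}
If $T<1$, then $\Psi_p(q)=E$ for every $p\in\cS$ and for both neighbours $q$ of $p$.
\end{lemma}

\proof
Let $q,q'$ be the neighbours of $p$, and suppose that $\Psi_p(q)>E$. Let $S=[p,q]$, let $\tau$ point from $p$ to $q$, and take $s=(x-p)\cdot\tau$. Then $\Psi_p=R^2-h+Ts+d$.

By \eqref{f:E}, \eqref{f:far} and concavity, $\Psi_p\ge E$ on $\Gamma_p$, with equality possible only at $q'$. At $q'$ we have $s<0$, because $p$ is obtuse. So $R^2-h+T|s|+d>E$ on the compact set $\Gamma_p$, and there are $\delta>0$ and $T'\in(0,T)$ such that
\begin{equation}\label{f:gain}
h\le R^2-E-2\delta+T'|s|+d\qquad\text{on }\Gamma_p\,.
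\end{equation}
Consider
$$
Y:=\partial_\tau u+bTu=b\,u\,(\nabla h_b-p)\cdot\tau\,.
$$
It solves the same equation as $u$, with the same boundary condition on $S$. By \eqref{f:image}, and since $p$ is obtuse, $Y\le0$ on $[p,q']$. On $\Gamma_p$ we have $|Y|\le e^{bh+o(b)}$. By \eqref{f:chi}, \eqref{f:gain} and (CP), for large $b$ it follows that
$$
Y\le e^{b(R^2-E-\delta)}(\chi_++\chi_-)\qquad\text{in }\overline\Om\,.
$$
We evaluate this at $x=p+y/b$. For bounded $y$ we get $\partial_\tau F(y)=Y/(b\e u)\le e^{-b\delta+o(b)}$.

By \eqref{f:gron}, along a subsequence $F$ converges in $C^1_{loc}$, on the closed tangent cone at $p$, to a convex function $F_\infty$. The limit satisfies the Neumann condition on both sides of the cone, and
$$
\Delta F_\infty+2p\cdot\nabla F_\infty=1,\qquad\nabla F_\infty(0)=0,\qquad\partial_\tau F_\infty\le0\,.
$$
By convexity, $\partial_\tau F_\infty=0$ on the side spanned by $\tau$. So $\partial_\tau F_\infty$, which solves the homogeneous equation, attains its maximum on that side with zero normal derivative. By Hopf's lemma it vanishes identically, and $F_\infty$ depends only on the distance from the line $\R\tau$. As the two sides are not orthogonal, the Neumann condition on the other side forces $F_\infty$ to be constant. This contradicts its equation.
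\qed

\begin{lemma}\label{l:hex}
Let $\Om$ be a hexagon with consecutive vertices $p_1,q_1,p_2,q_2,p_3,q_3$, and let $\cS=\{p_1,p_2,p_3\}$. Then $t_{q_1}=t_{q_2}=t_{q_3}$.
\end{lemma}

\proof
Indices are taken modulo $3$. By Lemma \ref{l:alt}, $h=\max_ip_i\cdot x$ and $A_{p_i}=e^{o(b)}$. The reflection $\sigma_i$ across $\R q_i$ exchanges $p_i$ and $p_{i+1}$.

\smallskip
\underline{Claim}: {\it $A_{p_i}/A_{p_{i+1}}\to1$, and $(u\circ\sigma_i)/u\to1$ uniformly on $[p_i,q_i]$.}

\smallskip
\underline{Proof of the Claim.} We write $p,q,p',\sigma$ for $p_i,q_i,p_{i+1},\sigma_i$. Splitting the sequence and exchanging $p$ with $p'$ if needed, we may assume that $a:=A_p-A_{p'}\ge0$. Let $D$ be the open triangle with vertices $O,p,q$. Let $S=[q,p]$, let $\tau$ point from $q$ to $p$, and take $s=(x-q)\cdot\tau$. In $D$ we have $h=h\circ\sigma=p\cdot x=p\cdot q+Ts-d$. The functions
$$
W:=e^{-bp\cdot q}(u-u\circ\sigma),\qquad\omega:=e^{b(T_bs-d)},\quad\text{with }T_b:=\sqrt{T^2+\e}\,,
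$$
solve the same equation as $u$ in $D$, with the same boundary condition on $S$. Moreover $W=0$ on $[O,q]$.

The ratio $s/d$ is bounded on $[O,q)$ and on $[O,p]\setminus B_{\rho_0}(p)$. We fix $T'$ so close to $T$ that $(T_b-T')s\le d$ on these two sets for large $b$. There \eqref{f:chi} gives $\chi_+\ge c\,e^{bd}\omega$.

We have $|W-a\omega|\le e^{o(b)}\omega$ in $\overline D$. By \eqref{f:flat}, this improves to $|W-a\omega|\le e^{-bE/2+o(b)}\omega$ in $\overline D\cap B_{\rho_0}(p)$. Consequently, for some $\delta>0$,
$$
|W-a\omega|\le Z:=e^{-\delta b}(\omega+\chi_+)\qquad\text{on }[O,p]\,.
$$
Three applications of (CP) now give
\begin{equation}\label{f:W}
-Z\le W\le a\omega+Z,\qquad W\ge a(\omega-\chi_+/c)-Z\qquad\text{in }\overline D\,.
\end{equation}

Suppose that $ae^{\delta b}\to+\infty$ along a subsequence. By \eqref{f:W}, the functions $y\mapsto W(q+y/b)/a$ are locally bounded. A further subsequence converges in $C^1_{loc}$, on the closed tangent cone of $D$ at $q$ minus its tip, to a solution $W_\infty\ge0$ of $\Delta W_\infty=R^2W_\infty$. The limit vanishes on the bisector and satisfies $\partial_\nu W_\infty=W_\infty$ on the side. It is not identically zero, since $W_\infty(t\tau)\ge e^{Tt}-e^{T't}/c$ for $t>0$. By the strong maximum principle and Hopf's lemma, $W_\infty$ is positive off the bisector and has nonzero normal derivative on it. Hence, for large $b$, $W>0$ on $D\cap\partial B_{1/b}(q)$. This contradicts Lemma \ref{l:hopf}.

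Thus $a=O(e^{-\delta b})$. Since $\chi_+\le\omega$ on $S$, \eqref{f:W} gives $|W|\le Ce^{-\delta b}\omega$ there. The Claim follows, because $A_p=e^{o(b)}$ and $e^{-bp\cdot q}u=e^{o(b)}\omega$ on $S$.

\smallskip
We now use \eqref{f:green} with $p=p_i$. The function $h+p_i\cdot x$ attains its maximum only at $p_i$, and the three sharp corners are obtained from one another by rotations about $O$. By \eqref{f:flat} and the Claim, the three left hand sides are therefore all equal to $(1+o(1))M$, for one quantity $M=M(b)$.

On the right hand side, \eqref{f:far} shows that the two sides at $q_{i+1}$ give an exponentially small fraction of the integral. Set
$$
J_i:=\int_{[q_i,p_{i+1}]}(1-p_i\cdot\nu)\,u\,e^{bp_i\cdot x}\,.
$$
By the Claim and the change of variable $\sigma_{i-1}$, the remaining side $[p_{i-1},q_{i-1}]$ contributes $(1+o(1))J_{i-1}$. So $J_{i-1}+J_i=(1+o(1))M$ for $i=1,2,3$, and therefore $J_i=(\frac12+o(1))M$ for each $i$. On the other hand, \eqref{f:neigh} and \eqref{f:far} give
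$$
\tfrac1b\log J_i\ \to\ 2R^2-\min_{[q_i,p_{i+1}]}\Psi_{p_i}=2R^2-2T(T+t_{q_i})\,.
$$
Hence $t_{q_i}$ does not depend on $i$.
\qed

\subsection{Conclusion of the proofs}\

\medskip
{\bf Proof of Theorem \ref{t:class}.} The implication (v)$\Rightarrow$(iv) holds by inspection, (iv)$\Rightarrow$(i) follows from Theorem \ref{t:suff}, and (i)$\Rightarrow$(ii) is trivial. If (ii) holds, the analytic functions $c_z$ of Lemma \ref{l:vertex} vanish on the whole of $\R$. Then $\nabla^2u_\beta$ is bounded for every real $\beta$, and Lemma \ref{l:convex} gives (iii).

It remains to prove that (iii) implies (v). By \cite[Theorem 1.5]{ACH}, recalled in the Introduction, $\Om$ is a rectangle or is circumscribed about a circle. Rectangles are in the list, and (iii) is invariant under similarities. So we may assume that we are in the setting of Subsection \ref{s:limit}, with at most three non-obtuse vertices. We distinguish four cases. In the last three, the sharp vertices are non-obtuse.

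\smallskip
\underline{Case 1.} $T<1$.

If all vertices are sharp, $\Om$ is regular. Otherwise, Lemmas \ref{l:alt} and \ref{l:obtuse} give $2T(T+t_q)=E$ for every non-sharp vertex $q$, so all these vertices have the same angle. Moreover $E>2T^2$, so no two sharp vertices are adjacent, by Lemma \ref{l:E}. Hence $\Om$ is equilateral with two alternating angles.

\smallskip
\underline{Case 2.} $T\ge1$ and $\#\cS=3$.

By Lemma \ref{l:alt}, $\Om$ has at most six vertices. With three vertices it is an equilateral triangle. With four it is symmetric about the diagonal through its non-sharp vertex, and the two vertices off this diagonal are non-obtuse. With six it is equilateral with two alternating angles, by Lemma \ref{l:hex}.

Five vertices are impossible. Two sharp vertices would be adjacent, so that $E=2T^2$. The third one would have two non-sharp neighbours, so that $E>2T^2$ by \eqref{f:E}, \eqref{f:neigh} and \eqref{f:far}.

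\smallskip
\underline{Case 3.} $T\ge1$ and $\cS=\{p,p'\}$.

Let $\Gamma,\Gamma'$ be the two boundary arcs from $p$ to $p'$, where $\Gamma$ subtends an angle at most $\pi$. The normal $\nu$ to a side $S\subset\Gamma$ forms with $p$ an angle at most $\pi-\alpha$, so $p\cdot\nu\ge-1$. Equality requires that $p'=-p$ be an endpoint of $S$. In that case the other endpoint is not sharp, and $p$ does not face $S$. By \eqref{f:face}, $p$ faces a side of $\Gamma$ only if it belongs to it, and the same holds for $p'$.

By Lemma \ref{l:limit} (i), either $\Gamma=[p,p']$, or $\Gamma=[p,q]\cup[q,p']$ with $p\cdot q+k_p=h(q)=p'\cdot q+k_{p'}$. In both cases $k_p=k_{p'}$, by Lemma \ref{l:E} in the first one and because $p\cdot q=p'\cdot q$ in the second. So $h=\max\{p\cdot x,\,p'\cdot x\}$.

Every obtuse vertex $z$ satisfies $p\cdot z=p'\cdot z$. Indeed, if for instance $p\cdot z>p'\cdot z$, Lemma \ref{l:limit} (ii) shows that $z$ is a negative multiple of $p$, and then $p\cdot z<p'\cdot z$. Thus the interior of $\Gamma'$ contains at most one obtuse vertex $z$, which bisects the angle subtended by $\Gamma'$, and at most one non-obtuse vertex $y$. It cannot contain both, since $z$ would divide that angle into the unequal parts $\alpha+\alpha_z$ and $\alpha+2\alpha_y+\alpha_z$.

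Therefore each arc has at most one interior vertex. It follows that $\Om$ is an isosceles triangle, or a quadrilateral symmetric about the diagonal which avoids the non-obtuse vertices $p,p'$.

\smallskip
\underline{Case 4.} $T\ge1$ and $\cS=\{p\}$.

If no vertex is obtuse, $\Om$ is a non-obtuse triangle. Otherwise, since $h$ is affine, Lemma \ref{l:limit} (ii) shows that there is exactly one obtuse vertex $q$, and that it is a negative multiple of $p$. Both arcs from $p$ to $q$ subtend the angle $\pi$, so the sums of the $\alpha_z$ over their interior vertices agree. These vertices are non-obtuse, hence they are one or two in total. So there is exactly one on each arc, with the same angle, and $\Om$ is a quadrilateral of the list.
\qed

\bigskip
{\bf Proof of Corollary \ref{c:cons}.} If $u_\beta$ is log-concave for all large $\beta$, condition (ii) of Theorem \ref{t:class} holds, and so the polygon is kaleidoscopic. The converse follows from Theorem \ref{t:suff}. This proves (i). Statement (ii) follows from Theorem \ref{t:suff} and \cite[Theorem 2.1]{ACH}, which gives the bound $\pi^2/D^2$ on every bounded convex domain of diameter $D$ whose Robin ground state is log-concave.
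\qed

\end{document}
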